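\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\Ac}{\mathcal{A}}
\DeclareMathOperator{\diam}{diam}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\title{A Short Proof of a Diameter Bound for Finite Sidon Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carter, Hunter, and O'Bryant proved, with computer assistance, that every
$k$-element Sidon set has diameter at least $k^2-1.96365k^{3/2}-O(k)$. We give
an elementary proof, about a page long, which consists of expanding one sum of
squares. It yields the smaller coefficient $4\sqrt2/3=1.8856\ldots$, matching
the best one known, and applies equally to $g$-thin Sidon sets.
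\end{abstract}

\section{Introduction}

A set $\Ac$ of integers is a \emph{Sidon set} if each nonzero integer can be
written as $a-b$, with $a,b\in\Ac$, in at most one way. For finite nonempty
$\Ac$ we write $\diam(\Ac)\coloneqq\max\Ac-\min\Ac$. Intervals are understood
to contain only integers.

Let $b_\infty$ be the infimum of those $b$ such that, for all large $k$, every
$k$-element Sidon set has diameter at least $k^2-bk^{3/2}$. Singer's
construction~\cite{singer} gives $b_\infty\ge0$, and the arguments of
Erd\H{o}s--Tur\'an~\cite{et} and Lindstr\"om~\cite{lindstrom} each give
$b_\infty\le2$. The upper bound was lowered to $1.996$ by
Balogh--F\"uredi--Roy~\cite{bfr} in 2021, and to $1.99405$ by
O'Bryant~\cite{obryant} in 2022. In 2023, Carter--Hunter--O'Bryant~\cite{cho}
showed that every $k$-element Sidon set satisfies
\begin{equation}\label{eq:cho}
  \diam(\Ac)\ge k^2-1.96365k^{3/2}-O(k).
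\end{equation}
They count the elements of $\Ac$ in sliding windows of four different lengths,
and combine the resulting estimates by solving $40964$ linear programs.

In 2026, Hou--Zhao~\cite{hz} and Carter--O'Bryant--Tao~\cite{cot} reached
$1.887$ and $1.88607$, respectively. Both use nonuniform windows together with
auxiliary functions that compensate for the two ends of $\Ac$. These functions
must satisfy a family of covering inequalities, and are found and checked by
computer. Cintioli~\cite{cintioli}, whose work is the closest to this note,
obtained
\[ b_\infty\le\frac{4\sqrt2}{3}=1.8856\ldots \]
without a computer. That proof uses a decreasing triangular window and builds
the auxiliary function from a renewal measure. It needs an exponential
convergence estimate for the renewal density, an evaluation of the boundary
energy by Plancherel's theorem, and a truncation.

Here we show that no auxiliary function has to be constructed. We run the
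Erd\H{o}s--Tur\'an argument on $\Ac$ and on its mirror image, weight each
position linearly, and add. The positions of the elements then cancel, so the
ends of $\Ac$ need no separate treatment. The resulting inequality is proved in
Section~\ref{sec:inequality}. In Section~\ref{sec:window} we substitute the
triangular window and obtain~\eqref{eq:cho} with $4\sqrt2/3$ in place of
$1.96365$. Section~\ref{sec:thin}, which is not needed for~\eqref{eq:cho},
treats $g$-thin Sidon sets.

The constant $4\sqrt2/3$ and the triangular window are not new: both appear
in~\cite{cintioli}, with sharper lower-order terms than ours. Counting the
solutions of $a+i=b+j$, as we do below, is a standard form of the
Erd\H{o}s--Tur\'an argument (see~\cite{cilleruelo}), and reflection is already
used in~\cite{cho} to average the two ends of $\Ac$. What we believe to be new
is the cancellation obtained by combining reflection with a linear weight. No
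result from the literature is used in the proofs.

\subsection{A Reflected Erd\H{o}s--Tur\'an Inequality}\label{sec:inequality}

A \emph{window of length $T$} is a sequence $h_0,\dots,h_{T-1}$ of nonnegative
real numbers with sum $1$. Given a window, we let $i$ and $j$ range over
$[0,T)$ and put
\[ \mu\coloneqq\sum_i ih_i,\qquad \sigma\coloneqq\sum_i h_i^2. \]

\begin{theorem}\label{thm:inequality}
Let $\Ac$ be a Sidon set with $k$ elements and diameter $k^2-\delta$. For every
window of length $T\le\delta$,
\[ \delta\le 2\mu+k\sigma(k^2+\delta)+1. \]
\end{theorem}

\begin{proof}
Put $n\coloneqq\diam(\Ac)$ and translate so that $\Ac\subseteq[0,n]$. Let
$M\coloneqq k^2$ and $L\coloneqq2M-n=M+\delta$. With $a,b$ ranging over $\Ac$,
define
\[ F(t)\coloneqq\sum_{a+i=t}h_i,\qquad G(t)\coloneqq\sum_{n-a+i=t}h_i. \]
Since $n+T\le M$, both functions vanish outside $[0,M]$, and $L\ge2T$. We will
expand the inequality
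\begin{equation}\label{eq:squares}
  0\le\sum_{t=0}^{M}(M-t)\Big[\big(kF(t)-1\big)^2+\big(kG(t)-1\big)^2\Big],
\end{equation}
using the identity
\begin{equation}\label{eq:cancel}
  \big(M-(a+i)\big)+\big(M-(n-a+j)\big)=L-i-j,
\end{equation}
whose right side does not depend on $a$.

For the linear terms, \eqref{eq:cancel} with $j=i$ gives
\begin{equation}\label{eq:first}
  S_1\coloneqq\sum_t(M-t)\big(F(t)+G(t)\big)=\sum_{a,i}h_i(L-2i)=k(L-2\mu).
\end{equation}
For the quadratic terms, write the squares as sums over quadruples $(a,b,i,j)$:
\[ F(t)^2=\sum_{a+i=b+j=t}h_ih_j,\qquad
   G(t)^2=\sum_{n-a+j=n-b+i=t}h_ih_j. \]
The equation $n-a+j=n-b+i$ is the same as $a+i=b+j$. Each of its solutions
therefore occurs once in $F^2$, at $t=a+i$, and once in $G^2$, at $t=n-a+j$.
By~\eqref{eq:cancel},
\begin{equation}\label{eq:second}
  S_2\coloneqq\sum_t(M-t)\big(F(t)^2+G(t)^2\big)=\sum_{a+i=b+j}h_ih_j(L-i-j).
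\end{equation}
Given $i$ and $j$, the number of pairs $(a,b)$ with $a+i=b+j$ is $k$ if $i=j$.
Otherwise it is at most $1$, because $\Ac$ is a Sidon set. As $L-i-j\ge0$ for
all $i,j$, we get
\[ S_2\le\sum_{i,j}h_ih_j(L-i-j)+k\sum_ih_i^2L=L-2\mu+k\sigma L. \]
Now~\eqref{eq:squares} reads
\[ 0\le k^2S_2-2kS_1+M(M+1)\le k^2\big(k\sigma L-(L-2\mu)+M+1\big), \]
and substituting $M=k^2$ and $L=k^2+\delta$ finishes the proof.
\end{proof}

To first order, the theorem bounds $\delta$ by $2\mu+k^3\sigma$. The usual
argument, without weight or reflection, gives $T+k^3\sigma$ instead. For a
symmetric window $2\mu=T-1$, so nothing is gained. The gain comes from windows
whose mass leans to the left.

\section{Using One Window}\label{sec:window}

We can now prove the main result. It implies~\eqref{eq:cho}, since
$4\sqrt2/3<1.9$.

\begin{theorem}\label{thm:main}
Every Sidon set $\Ac$ with $k\ge1$ elements satisfies
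\[ \diam(\Ac)\ge k^2-\frac{4\sqrt2}{3}k^{3/2}-O(k). \]
\end{theorem}

\begin{proof}
Put $\beta\coloneqq2\sqrt2/3<1$, $\delta\coloneqq k^2-\diam(\Ac)$, and
$T\coloneqq\ceil{\sqrt2\,k^{3/2}}$. If $\delta\le T-1$, then
$\delta<\sqrt2\,k^{3/2}<2\beta k^{3/2}$ and we are done. Otherwise
Theorem~\ref{thm:inequality} applies to the window
\[ h_i\coloneqq\frac{2(T-i)}{T(T+1)}\qquad(0\le i<T). \]
The formula for $1^2+\dots+T^2$ gives $\sum_i(T-i)h_i=(2T+1)/3$, and hence
\begin{equation}\label{eq:window}
  \mu=\frac{T-1}{3},\qquad \sigma=\frac{2(2T+1)}{3T(T+1)}\le\frac{4}{3T}.
\end{equation}
Thus $2\mu\le\beta k^{3/2}$ and $k\sigma\le\beta k^{-1/2}$, so
$\delta\le\beta k^{3/2}+\beta k^{-1/2}(k^2+\delta)+1$. Solving for $\delta$,
\[ \delta\le\frac{2\beta k^{3/2}+1}{1-\beta k^{-1/2}}=2\beta k^{3/2}+O(k).
   \qedhere \]
\end{proof}

The cardinality form of~\eqref{eq:cho}, which has coefficient $0.98183$
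in~\cite{cho}, follows with coefficient $\beta=0.9428\ldots$.

\begin{corollary}
If a Sidon set in $[0,N]$ has $k$ elements, then
$k\le N^{1/2}+\beta N^{1/4}+O(1)$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} gives $N\ge(k-\beta k^{1/2})^2-O(k)$, so
\[ N^{1/2}\ge k-\beta k^{1/2}-O(1)=(k^{1/2}-\beta/2)^2-O(1). \]
Hence $k^{1/2}\le N^{1/4}+\beta/2+O(N^{-1/4})$. Now square both sides.
\end{proof}

\section{\texorpdfstring{$g$-Thin Sidon Sets}{g-Thin Sidon Sets}}
\label{sec:thin}

For a positive integer $g$, call $\Ac$ a \emph{$g$-thin Sidon set} if each
nonzero integer can be written as $a-b$, with $a,b\in\Ac$, in at most $g$ ways.
Carter--Hunter--O'Bryant~\cite{cho} proved that such a set with $k$ elements
has diameter at least $(k^2-(2-\varepsilon_g)k^{3/2})/g-O(k)$, with
$\varepsilon_g$ of order $g^{-2}$, and asked whether $\varepsilon_g$ can be
made to decay more slowly. By~\cite{cot} it need not decay at all, and
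by~\cite{cintioli} one may take $\varepsilon_g=2-4\sqrt2/3$. The argument above
recovers this as well.

\begin{theorem}
Every $g$-thin Sidon set $\Ac$ with $k\ge1$ elements satisfies
\[ \diam(\Ac)\ge\frac{k^2}{g}-\frac{4\sqrt2}{3}\cdot\frac{k^{3/2}}{g}
   -O\Big(\frac kg+1\Big), \]
where the implied constant is absolute.
\end{theorem}

\begin{proof}
Put $M\coloneqq\floor{k^2/g}$, $\delta\coloneqq M-\diam(\Ac)$, and
$T\coloneqq\ceil{\sqrt2\,k^{3/2}/g}$. As before, we may assume $T\le\delta$.
Take the triangular window of length $T$, and define $L=M+\delta$, $F$, $G$,
$S_1$, and $S_2$ as in the proof of Theorem~\ref{thm:inequality}. The
identities~\eqref{eq:first} and~\eqref{eq:second} still hold. For $i\ne j$
there are now at most $g$ pairs $(a,b)$ with $a+i=b+j$, so
$S_2\le g(L-2\mu)+k\sigma L$. Using $gM\le k^2$, we find
\begin{align*}
  0&\le\sum_{t=0}^{M}(M-t)\Big[\big(kF(t)-g\big)^2+\big(kG(t)-g\big)^2\Big]\\
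   &=k^2S_2-2gkS_1+g^2M(M+1)\\
   &\le gk^2\Big(\frac{k\sigma}{g}L-(L-2\mu)+M+1\Big).
\end{align*}
That is, $\delta\le2\mu+(k\sigma/g)(M+\delta)+1$. By~\eqref{eq:window} we have
$2\mu\le\beta k^{3/2}/g$ and $k\sigma/g\le\beta k^{-1/2}$, so
\[ \delta\le\frac{2\beta k^{3/2}/g+1}{1-\beta k^{-1/2}}
   =\frac{2\beta k^{3/2}}{g}+O\Big(\frac kg+1\Big). \qedhere \]
\end{proof}

Finally, we explain the choice of window. For any window,
$\sum_ih_i(3\mu-i)=2\mu$. Discarding the terms with $i>3\mu$ and applying the
Cauchy--Schwarz inequality gives
\[ 4\mu^2\le\sigma\sum_{0\le i\le3\mu}(3\mu-i)^2\le\frac{\sigma(3\mu+1)^3}{3}. \]
So $\mu\sigma\ge4/9-o(1)$ as $\mu\to\infty$, and by~\eqref{eq:window} the
triangular window attains this limit. Since
$2\mu+k^3\sigma\ge2\sqrt{2\mu\sigma}\,k^{3/2}$, no other window in
Theorem~\ref{thm:inequality} leads to a coefficient below $4\sqrt2/3$.
Cintioli~\cite{cintioli} proves that the framework of~\cite{cot} has the same
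limit. Is it true that $b_\infty<4\sqrt2/3$?

\end{document}
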